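\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\qed{{\hfill \small $\Box$}}
\def\pf{{\noindent{\bf Proof.\hspace{2mm}}}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\tr{\mathop{\rm tr}}
\def\Out{\mathop{\rm Out}}

\begin{document}

\title{On trace relations, stretch factors, and Simon's problem for free-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{General introduction}

In the 1970s J.~Simon asked whether a knot group can map onto infinitely many knot groups \cite[Problem 1.12]{Ki}. For two-bridge knots, Boileau, Boyer, Reid and Wang showed that it cannot \cite{BBRW}. Agol and Liu then proved that no finitely generated group with first Betti number one has infinitely many knot groups among its quotients \cite{AL}. Their argument bounds the hyperbolic volume of the target and then rules out short geodesics by a homological argument (see also \cite{Liu}). Simon's companion question about the genus was answered recently by S\'anchez-Peralta \cite{SP}.

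The group of a fibred knot is the mapping torus of an automorphism of a free group. This suggests the following form of Simon's problem.

\medskip
\noindent{\bf Question.} {\it Can a finitely generated group with first Betti number one map onto infinitely many free-by-cyclic groups? Can it do so if the targets are word-hyperbolic, or if their monodromies are irreducible?}
\medskip

Most free-by-cyclic groups are not $3$-manifold groups, so the geometry used in \cite{AL} is not available. We answer all three parts. Finiteness holds for irreducible monodromies, with an explicit bound. It fails for word-hyperbolic targets, and it already fails when the monodromy is a free product of two irreducible automorphisms. The question is a natural extension of Simon's, but we have not seen it posed in print. We know of no earlier result for irreducible or for word-hyperbolic targets outside the class of $3$-manifold groups.

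We fix some terminology. Throughout, $F$ is a finitely generated free group and $\|f\|$ is the cyclically reduced length of $f \in F$ in a fixed basis. If $\psi$ is an automorphism of $F$ with outer class $\Psi$, its {\it mapping torus} is
$$F \rtimes_\Psi \Z = \langle F, t : t f t^{-1} = \psi(f) \hbox{ for } f \in F \rangle .$$
Up to isomorphism this group depends only on the conjugacy class of $\Psi$ in $\Out(F)$. The {\it stretch factor} of $\Psi$ is
$$\lambda(\Psi) = \sup_{f \ne 1} \, \limsup_{n \to \infty} \|\psi^n(f)\|^{1/n},$$
with the convention that $\lambda(\Psi) = 1$ if $F$ is trivial. We call $\Psi$ {\it irreducible} if it does not permute the conjugacy classes of the factors of a proper free factor system \cite{BH}, and {\it fully irreducible} if all its positive powers are irreducible.

Let $\varphi: \Gamma \to \Z$ be an epimorphism. A {\it $\varphi$-quotient} of $\Gamma$ is a mapping torus $F \rtimes_\Psi \Z$ admitting an epimorphism from $\Gamma$ whose composition with the projection to $\Z$ is $\varphi$. We say that $\varphi$ has {\it finite Alexander rank} if $H_1(\ker \varphi; \Q)$ is finite dimensional. This is automatic when $\Gamma$ is finitely generated and $b_1(\Gamma) = 1$.

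\subsection{Stretch factors and irreducible quotients}

Our first result places no restriction on the monodromy. A quantitative version is given in Theorem \ref{effective}.

\begin{thm} \label{intro:stretch}
Let $\Gamma$ be finitely generated and let $\varphi: \Gamma \to \Z$ be an epimorphism of finite Alexander rank. As $F \rtimes_\Psi \Z$ ranges over the $\varphi$-quotients of $\Gamma$, the rank of $F$ and the stretch factor $\lambda(\Psi)$ take only finitely many values.
\end{thm}

If $\ker \varphi$ is finitely generated, an upper bound for $\lambda(\Psi)$ is immediate, since growth cannot increase in a quotient. The theorem is of interest when $\ker \varphi$ is infinitely generated, as it is for the group of a non-fibred knot. In that case there is no evident bound on the number of translates of a generating set that are needed to generate $F$.

The analogue of the Agol--Liu theorem follows (see \S \ref{irreducible}).

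\begin{thm} \label{intro:irreducible}
A finitely generated group with first Betti number one maps onto only finitely many groups, up to isomorphism, which are mapping tori of irreducible outer automorphisms of free groups.
\end{thm}

The proofs use $SL_2(\C)$-representations. Finite Alexander rank bounds the dimension of those components of the representation variety of a long piece of the infinite cyclic cover which contain the trivial representation. Hence the traces of boundedly many consecutive translates of an element satisfy a polynomial relation on these components, and this one relation holds in every free quotient. Its leading terms give a linear relation between lengths, and so an equation for $\lambda(\Psi)$.

The passage from polynomial relations to linear ones goes back to Bergman \cite{Be} and Morgan--Shalen \cite{MS}. The link between the growth of traces and stretch factors was studied by Hadari \cite{Ha}.

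\subsection{Infinite families of hyperbolic quotients}

One might expect word-hyperbolicity to be enough in Theorem \ref{intro:irreducible}, since it excludes the $\Z^2$ subgroups responsible for Dehn filling. It is not (see \S \ref{examples}).

\begin{thm} \label{intro:infinite}
There is a word-hyperbolic group $\Gamma = F_9 \rtimes \Z$ with $H_1(\Gamma) \cong \Z$ which maps onto infinitely many pairwise non-isomorphic word-hyperbolic groups $F_6 \rtimes_{\Psi_n} \Z$. Each $\Psi_n$ is represented by a free product of two automorphisms of $F_3$, and these automorphisms all lie in one fully irreducible outer class.
\end{thm}

\begin{cor} \label{intro:knot}
There is a knot in $S^3$ whose group maps onto infinitely many pairwise non-isomorphic word-hyperbolic free-by-cyclic groups.
\end{cor}

We do not characterize the groups which have infinitely many free-by-cyclic quotients.

\subsection{Organization of the paper}

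The trace relation is constructed in \S \ref{traces}. In \S \ref{lengths} we turn it into a relation between lengths and produce a length function which is scaled by $\lambda(\Psi)$. Theorems \ref{intro:stretch} and \ref{intro:irreducible} are proved in \S \ref{finiteness}. Section \ref{examples}, which is independent of the others, contains the proofs of Theorem \ref{intro:infinite} and Corollary \ref{intro:knot}.

\section{Representations of pieces of an infinite cyclic cover} \label{traces}

In \S\S \ref{traces}--\ref{finiteness}, $\Gamma$ is finitely generated, $\varphi: \Gamma \to \Z$ is an epimorphism of finite Alexander rank, and $L = \ker \varphi$. For a finitely generated group $\Lambda$ we write $R(\Lambda)$ for the affine algebraic set $\hbox{Hom}(\Lambda, SL_2(\C))$.

\subsection{A finite piece of the kernel} \label{window}

Choose generators $t, s_1, \ldots, s_k$ of $\Gamma$ with $k \geq 1$, $\varphi(t) = 1$ and $\varphi(s_i) = 0$. The elements $s_{i,j} = t^j s_i t^{-j}$, $j \in \Z$, generate $L$. Let $\sigma_{i,j}$ be abstract letters corresponding to them, and let $\tau$ be the shift $\sigma_{i,j} \mapsto \sigma_{i,j+1}$ on words in these letters.

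\begin{lemma} \label{relators}
There are an integer $w \geq 1$ and words $r_1, \ldots, r_k$ in the letters $\sigma_{i,j}$, $0 \leq j \leq w$, with the following properties. \\
$(1)$ Each $r_i$ represents the identity of $L$. \\
$(2)$ The abelianization of $r_i$ is a non-zero combination of $\sigma_{i,0}, \ldots, \sigma_{i,w}$.
\end{lemma}

\pf Fix $i$. Since $H_1(L;\Q)$ is finite dimensional, a non-trivial integral combination of the $s_{i,j}$, $j \in \Z$, vanishes in $H_1(L;\Z)$. So a product of powers of these elements, with not all exponents zero, equals a product of commutators of words in the generators of $L$. This gives a relator. Shift it so that all its second indices are non-negative, and take $w$ large enough to serve for every $i$.
\qed

\medskip
Let $b \geq 2$ be an upper bound for the lengths of the $r_i$, and set
$$D = 3kw, \qquad E = b^{28k^2w}.$$
Define
$$\Lambda = \langle \, \sigma_{i,j} \;\; (1 \leq i \leq k, \; 0 \leq j \leq D+2) \; : \; \tau^n(r_i) \;\; (1 \leq i \leq k, \; 0 \leq n \leq D+2-w) \, \rangle .$$
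The assignment $\sigma_{i,j} \mapsto s_{i,j}$ defines a homomorphism $\Lambda \to L$.

\begin{lemma} \label{dimension}
Each irreducible component of $R(\Lambda)$ containing the trivial representation has dimension at most $D$.
\end{lemma}

\pf For fixed $i$, the abelianizations of the relators $\tau^n(r_i)$ are distinct shifts of one non-zero vector, so they are linearly independent. Different values of $i$ involve different generators. Therefore
$$b_1(\Lambda) = k(D+3) - k(D+3-w) = kw.$$
The Zariski tangent space of $R(\Lambda)$ at a representation embeds in the space of $1$-cocycles with coefficients in $sl_2(\C)$ \cite{We}. At the trivial representation that space is $\hbox{Hom}(\Lambda, sl_2(\C))$, of dimension $3kw = D$.
\qed

\subsection{A relation between traces}

Call a word a {\it test word} if it has the form $\sigma_{i,j}$ or $\sigma_{i,j}\sigma_{i',j'}$ with $0 \leq j, j' \leq 2$. If $g$ is a test word, then $g_n = \tau^n(g)$ defines an element of $\Lambda$ for $0 \leq n \leq D$.

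\begin{prop} \label{relation}
For each test word $g$ there is a non-zero polynomial $P_g \in \C[z_0, \ldots, z_D]$, of degree at most $E$, such that
$$P_g\big(\tr \rho(h(g_0)), \ldots, \tr \rho(h(g_D))\big) = 0$$
for every free group $F$, every homomorphism $h: \Lambda \to F$, and every $\rho \in R(F)$.
\end{prop}

\pf Let $Y$ be the graph of the map
$$R(\Lambda) \to \C^{D+1}, \qquad \rho \mapsto (\tr \rho(g_0), \ldots, \tr \rho(g_D)).$$
Using the matrix entries of the generators as coordinates, $Y$ is an algebraic subset of $\C^N$, where
$$N = 4k(D+3) + D + 1 \leq 28k^2w.$$
It is defined by equations of degree at most $b$, because inversion is linear on $SL_2(\C)$. By B\'ezout's inequality, the degrees of its irreducible components sum to at most $b^N \leq E$ \cite[Example 12.3.1]{Fu}.

Let $Y_1, \ldots, Y_q$ be the components passing through the point of $Y$ given by the trivial representation. By Lemma \ref{dimension}, the closure of the projection of $Y_p$ to $\C^{D+1}$ is a proper subvariety. Its degree is at most $\deg Y_p$, so it lies in a hypersurface of degree at most $\deg Y_p$ \cite{He}. Let $P_g$ be the product of the equations of these $q$ hypersurfaces.

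The variety $R(F)$ is a product of copies of $SL_2(\C)$. It is irreducible and contains the trivial representation. Its image in $R(\Lambda) \cong Y$ under composition with $h$ therefore lies in one of the $Y_p$, and $P_g$ vanishes there.
\qed

\section{Length functions} \label{lengths}

Let $F$ have rank at least two. A finite connected graph with positive edge lengths, together with an identification of its fundamental group with $F$, defines a function $\ell: F \to [0,\infty)$. Here $\ell(f)$ is the length of the immersed loop freely homotopic to $f$. Let ${\cal L}(F)$ be the closure of the set of these functions under pointwise convergence. It is invariant under positive rescaling and under precomposition with automorphisms.

\subsection{From traces to lengths}

We include a proof of the following standard fact.

\begin{lemma} \label{degenerate}
If $\ell$ is defined by a metric graph, there are representations $\rho_s \in R(F)$, $s > 1$, such that $s^{-\ell(f)} \tr \rho_s(f)$ has a finite non-zero limit as $s \to \infty$, for each $f \in F$.
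\end{lemma}

\pf Choose pairwise non-proportional non-zero vectors $c_e \in \C^2$, one for each oriented edge $e$, and vectors $d_e$ with $\det(c_e, d_e) = 1$. Write $\bar e$ for the reverse of $e$ and $l(e)$ for its length. For one orientation $e$ of each edge, define $M_e \in SL_2(\C)$ by
$$M_e \, d_{\bar e} = s^{l(e)} c_e, \qquad M_e \, c_{\bar e} = -s^{-l(e)} d_e,$$
and set $M_{\bar e} = M_e^{-1}$. Multiplying these matrices along loops defines $\rho_s$.

For every oriented edge $e$, the map $s^{-l(e)} M_e$ converges to $v \mapsto \pm \det(c_{\bar e}, v) \, c_e$. If $f \ne 1$ is represented by the immersed loop $e_1 \cdots e_n$, then
$$s^{-\ell(f)} \tr \rho_s(f) \longrightarrow \pm \prod_{i \in \Z/n} \det(c_{\bar e_i}, c_{e_{i+1}}).$$
The product is non-zero because $e_{i+1} \ne \bar e_i$. If $f = 1$ the limit is $2$.
\qed

\begin{prop} \label{linear}
Let $g$ be a test word, $h: \Lambda \to F$ a homomorphism, and $\ell \in {\cal L}(F)$. There are integers $v_0, \ldots, v_D$, not all zero and of absolute value at most $E$, such that
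$$\sum_{n=0}^D v_n \, \ell(h(g_n)) = 0.$$
\end{prop}

\pf The conclusion says that the vector $u = (\ell(h(g_n)))_n$ lies in a fixed finite union of hyperplanes. This is a closed condition, so we may assume that $\ell$ comes from a metric graph.

Substitute the representations of Lemma \ref{degenerate} into the identity of Proposition \ref{relation}. A monomial of $P_g$ with exponent vector $a$ is asymptotic to a non-zero multiple of $s^{\langle a, u \rangle}$. Since the sum vanishes identically, the maximum of $\langle a, u \rangle$ is attained at two distinct exponent vectors $a, a'$. Take $v = a - a'$.
\qed

\subsection{A length function scaled by the monodromy}

The next construction is a variant of the one in \cite{GJLL}. We give it because we need the largest stretch factor, which need not belong to the top stratum.

\begin{lemma} \label{eigen}
If $\psi$ represents $\Psi \in \Out(F)$ and $\lambda = \lambda(\Psi) > 1$, there is a non-zero $\ell \in {\cal L}(F)$ with $\ell \circ \psi = \lambda \ell$.
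\end{lemma}

\pf Represent $\Psi$ by a relative train track map $f: G \to G$ with filtration $G_0 \subset G_1 \subset \cdots$ and strata $H_r$ \cite[Theorem 5.12]{BH}. Let $\mu$ be the spectral radius of its transition matrix. Clearly $\lambda \leq \mu$. Let $H_r$ be the highest stratum whose transition matrix has spectral radius $\mu$.

We first find non-negative edge lengths $l$ satisfying
$$l(f(e)) = \mu \, l(e) \quad \hbox{for every edge } e. \eqno{(3.2.1)}$$
Set $l = 0$ on $G_{r-1}$, and use a positive Perron--Frobenius eigenvector on $H_r$. On a higher stratum, (3.2.1) has the form $(\mu - A)l = c$. Here $A$ is a non-negative matrix of spectral radius less than $\mu$, and $c \geq 0$ is determined by the lower strata. As $(\mu - A)^{-1}$ is non-negative, we can solve these equations successively.

Let $\ell_0(\gamma)$ be the $l$-length of the immersed loop representing $\gamma \in F$. Perturbing the zero lengths shows that $\ell_0 \in {\cal L}(F)$. By (3.2.1), the sequence $\mu^{-n} \ell_0(\psi^n(\gamma))$ is non-increasing. Its limit $\ell(\gamma)$ defines an element of ${\cal L}(F)$, and $\ell \circ \psi = \mu \ell$.

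To see that $\ell \ne 0$, take an edge $e$ of $H_r$. For large $n$ the tightened path $f^n(e)$ is $r$-legal and crosses some edge $e'$ of $H_r$ twice in the same direction. The subpath running from the start of one such crossing to the start of the next closes up to an immersed $r$-legal loop $\gamma$ in $G_r$. No edge of $H_r$ cancels when the iterates of $\gamma$ are tightened \cite[Lemma 5.8]{BH}. Hence $\ell(\gamma) = \ell_0(\gamma) > 0$.

Finally, $\ell \leq \ell_0$ is bounded by a multiple of $\| \cdot \|$, so $\|\psi^n(\gamma)\|$ grows at least like $\mu^n$. Thus $\mu = \lambda$.
\qed

\section{Finiteness} \label{finiteness}

\subsection{Stretch factors}

Let $\pi: \Gamma \to F \rtimes_\Psi \Z$ define a $\varphi$-quotient. Then $\pi(L) = F$, and conjugation by $\pi(t)$ induces an automorphism $\psi$ of $F$ in the class $\Psi$. Let $h$ be the composition $\Lambda \to L \to F$. For a test word $g$ we have
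$$h(g_n) = \psi^n(h(g)), \qquad 0 \leq n \leq D. \eqno{(4.1.1)}$$
The map $h$ need not be onto. The next lemma shows that test words nevertheless detect the length function.

\begin{lemma} \label{detect}
Suppose that $\lambda(\Psi) > 1$, and let $\ell$ be as in Lemma \ref{eigen}. Then $\ell(h(g)) > 0$ for some test word $g$.
\end{lemma}

\pf Since $\lambda(\Psi) > 1$, the group $F$ is non-abelian. A non-zero limit of length functions of free actions on trees is the translation length function of an action on an $\R$-tree $T$ with cyclic arc stabilizers \cite[Theorems 4.5 and 5.3]{CM}. In particular, a non-abelian subgroup of $F$ fixes at most one point of $T$.

Let $A_j$ be generated by $\pi(s_{1,j}), \ldots, \pi(s_{k,j})$, and set
$$B_j = \langle A_j, A_{j+1} \rangle, \qquad C_j = \langle A_j, A_{j+1}, A_{j+2} \rangle .$$
The $A_j$ generate $F$ and are shifted by $\psi$, so none of them is trivial. If one $B_j$ were abelian, all of them would be. Commutation is transitive on the non-trivial elements of $F$, so $F$ would then be abelian. Hence every $B_j$ is non-abelian.

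Suppose that $\ell(h(g)) = 0$ for all test words $g$. Since $\ell \circ \psi = \lambda \ell$, the given generators of each $C_j$ and their pairwise products are elliptic. By Serre's lemma (\cite[I.6.5]{Se}; the same proof applies to $\R$-trees), $C_j$ fixes a point $p_j$. The non-abelian group $B_{j+1}$ fixes both $p_j$ and $p_{j+1}$, so these points coincide. Then $F$ has a fixed point, which contradicts $\ell \ne 0$.
\qed

\begin{thm} \label{effective}
Let $k, w, b$ be as in \S \ref{window}, and let $F \rtimes_\Psi \Z$ be a $\varphi$-quotient of $\Gamma$. \\
$(1)$ The rank of $F$ is at most $kw$. \\
$(2)$ The number $\lambda(\Psi)$ is a root of a non-zero integer polynomial of degree at most $3kw$ whose coefficients have absolute value at most $b^{28k^2w}$. In particular,
$$\lambda(\Psi) \leq 1 + b^{28k^2w}.$$
\end{thm}

\pf (1) The shifts of the relators $r_i$ show that for each $i$, the classes of the $s_{i,j}$ span a subspace of $H_1(L;\Q)$ of dimension at most $w$. So $H_1(L;\Q)$ has dimension at most $kw$, and it maps onto $H_1(F;\Q)$.

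(2) We may assume that $\lambda = \lambda(\Psi) > 1$. Choose $\ell$ by Lemma \ref{eigen} and $g$ by Lemma \ref{detect}. By (4.1.1), $\ell(h(g_n)) = \lambda^n \ell(h(g))$. Proposition \ref{linear} now gives
$$\ell(h(g)) \sum_{n=0}^D v_n \lambda^n = 0,$$
and the first factor is non-zero. The last assertion is Cauchy's bound for the roots of a polynomial.
\qed

\medskip
Theorem \ref{intro:stretch} is an immediate consequence.

\begin{exa}
{\rm The hypothesis on the Alexander rank cannot be dropped. The mapping torus of the automorphism $x \mapsto y$, $y \mapsto z$, $z \mapsto xy^n$ of $F_3$ is generated by $t$ and $x$. It is therefore a $\varphi$-quotient of the free group on $t$ and $x$, where $\varphi(t) = 1$ and $\varphi(x) = 0$. The action on homology has characteristic polynomial $u^3 - nu - 1$, so for $n \geq 1$ the stretch factor exceeds $\sqrt n$.}
\end{exa}

\subsection{Irreducible monodromies} \label{irreducible}

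The following lemma is a well-known consequence of the work of Bestvina and Handel.

\begin{lemma} \label{finiteclasses}
Given $m$ and $C \geq 1$, only finitely many conjugacy classes in $\Out(F_m)$ consist of irreducible elements with stretch factor at most $C$.
\end{lemma}

\pf We may assume that $m \geq 2$. An irreducible $\Psi$ has a train track representative with an irreducible transition matrix, whose Perron--Frobenius eigenvalue is $\lambda(\Psi)$ \cite[Theorem 1.7]{BH}. Vertices of valence one and two can be removed, keeping the matrix irreducible and without increasing this eigenvalue \cite[\S 1]{BH}. So $\Psi$ is represented by a map of a graph with at most $3m-3$ edges whose transition matrix $M$ is irreducible and has spectral radius at most $C$.

By irreducibility, each entry of $M$ is at most some diagonal entry of $M^q$ with $q \leq 3m-3$. It is therefore at most $C^{3m-3}$. There are finitely many such graphs and maps, and each determines one conjugacy class.
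\qed

\medskip
\noindent{\bf Proof of Theorem \ref{intro:irreducible}.} Suppose that $b_1(\Gamma) = 1$, and fix an epimorphism $\varphi: \Gamma \to \Z$. The finitely generated $\Q[t^{\pm 1}]$-module $H_1(L;\Q)$ has zero coinvariants, because
$$b_1(\Gamma) = 1 + \dim_\Q H_1(L;\Q)/(t-1)H_1(L;\Q).$$
It is therefore a torsion module, and $\varphi$ has finite Alexander rank.

Given an epimorphism $\Gamma \to F \rtimes_\Psi \Z$, its composition with the projection to $\Z$ is $\pm \varphi$. Replacing $\Psi$ by $\Psi^{-1}$ changes this sign and preserves both irreducibility and the isomorphism type of the mapping torus. So we may assume that the target is a $\varphi$-quotient. Theorem \ref{effective} bounds its rank and stretch factor, and Lemma \ref{finiteclasses} leaves finitely many possibilities for the conjugacy class of $\Psi$.
\qed

\begin{rem}
{\rm A pseudo-Anosov homeomorphism of a compact surface with boundary has dilatation equal to the stretch factor of the induced outer automorphism. On a given surface, only finitely many conjugacy classes of such homeomorphisms have dilatation below a given bound \cite{Iv}. Theorem \ref{effective} thus also recovers the theorem of Agol and Liu for hyperbolic fibred knots as targets, without using their hyperbolic structures.}
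\end{rem}

\section{Infinitely many hyperbolic quotients} \label{examples}

\subsection{A rigid building block}

Let $\alpha$ be the automorphism $x \mapsto y$, $y \mapsto z$, $z \mapsto xy$ of $F_3 = \langle x, y, z \rangle$. Let $H = F_3 \rtimes_\alpha \langle t \rangle$ be its mapping torus, with projection $\varphi: H \to \Z$.

\begin{lemma} \label{block}
The outer class of $\alpha$ is fully irreducible, and $H$ has the following properties. \\
$(1)$ It is torsion-free, word-hyperbolic, and normally generated by $t$. \\
$(2)$ It does not split over a trivial or infinite cyclic subgroup. \\
$(3)$ The group $\Out(H)$ is finite.
\end{lemma}

\pf The characteristic polynomial of $\alpha$ on homology is $u^3 - u - 1$. It has one root outside the unit circle and two roots inside it. Such an automorphism is fully irreducible \cite{GS}, and none of its positive powers is induced by a surface homeomorphism \cite{St}. It therefore has no non-trivial periodic conjugacy class \cite[Theorem 4.1]{BH}, and $H$ is word-hyperbolic \cite{Br}. Killing $t$ gives $x = y = z = xy$, which kills the whole group. This proves (1).

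The boundary of a word-hyperbolic mapping torus of a fully irreducible automorphism is a Menger curve \cite[Corollary 15]{KK}. As this curve is connected and has no local cut points, (2) follows from \cite{Bo}. A one-ended word-hyperbolic group with infinite outer automorphism group splits over a virtually cyclic subgroup \cite{Pa}, \cite{BF2}, so (2) implies (3).
\qed

\medskip
For $n \geq 1$ set
$$g_n = x \, \alpha^n(x) \, t = x \, t^n \, x \, t^{1-n} \in H.$$

\begin{lemma} \label{conjugacy}
Each conjugacy class of $H$ contains $g_n$ for only finitely many $n$.
\end{lemma}

\pf Since $\varphi(t) = 1$, the subgroup $\langle t \rangle$ is maximal cyclic. It is therefore the stabilizer of each of the two fixed points $t^{\pm \infty} \in \partial H$, and it is malnormal. As $x \notin \langle t \rangle$, the sets $\{t^{\pm \infty}\}$ and $x\{t^{\pm \infty}\}$ are disjoint. Hence the Gromov products $(t^p \, | \, x t^q)_1$ are bounded independently of $p, q \in \Z$.

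Consider the bi-infinite path in the Cayley graph labelled by the periodic word $\cdots x t^n x t^{1-n} \cdots$. Its successive segments $xt^n$ and $xt^{1-n}$ have endpoints at distance tending to infinity with $n$, and the Gromov products at their junctions are bounded. By the local-to-global principle for broken geodesics in a hyperbolic space, the stable translation length of $g_n$ tends to infinity. This length is a conjugacy invariant.
\qed

\subsection{The groups and the epimorphisms}

We use two facts about an amalgam $P *_{p = q} Q$, where $P = K \rtimes \langle p \rangle$ and $Q = K' \rtimes \langle q \rangle$ are mapping tori of free groups. First, the presentations show that
$$P *_{p=q} Q = (K * K') \rtimes \Z, \eqno{(5.2.1)}$$
and the monodromy is the free product of conjugation by $p$ and conjugation by $q$. Second, $\langle p \rangle$ and $\langle q \rangle$ are maximal cyclic subgroups. If $P$ and $Q$ are word-hyperbolic, these subgroups are malnormal, so the amalgam is word-hyperbolic by the combination theorem \cite{BF1}, \cite{KM}. Any element of a mapping torus which projects to $1 \in \Z$ can serve as $p$.

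Let $H_1, H_2, H_3$ be copies of $H$, with elements carrying the corresponding subscripts. Define
$$\Gamma = \big( H_1 *_{t_1 = t_2} H_2 \big) *_{x_1 x_2 t_1 = t_3} H_3, \qquad \Gamma_n = H *_{g_n = t_3} H_3 .$$
By the facts just recalled, $\Gamma$ is a word-hyperbolic mapping torus of $F_9$, and $\Gamma_n$ is a word-hyperbolic mapping torus of $F_6$. The monodromy of $\Gamma_n$ is the free product of $\alpha$ with the composition of $\alpha$ and conjugation by $x\alpha^n(x)$. Both factors lie in the outer class of $\alpha$.

Killing $t_1$ in $\Gamma$ kills $H_1$ and $H_2$, hence $t_3$, and hence $H_3$. So $\Gamma$ is normally generated by one element, and $H_1(\Gamma;\Z) \cong \Z$.

\begin{lemma} \label{onto}
For each $n$ there is an epimorphism $\Gamma \to \Gamma_n$.
\end{lemma}

\pf Map $H_1$ to $H$ by the identity, map $H_2$ to $H$ by $f \mapsto t^n f t^{-n}$, and map $H_3$ to itself by the identity. Both $t_1$ and $t_2$ are sent to $t$, while $x_1 x_2 t_1$ is sent to $x \alpha^n(x) t = g_n$. The amalgamation relations are respected, and the image contains $H$ and $H_3$.
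\qed

\begin{prop} \label{distinct}
For each $m$, only finitely many of the groups $\Gamma_n$ are isomorphic to $\Gamma_m$.
\end{prop}

\pf Let $T_n$ be the Bass--Serre tree of the amalgam defining $\Gamma_n$. Its edge stabilizers are cyclic. By Lemma \ref{block}(2), a subgroup of $\Gamma_n$ isomorphic to $H$ fixes a vertex, and this vertex is unique because $H$ is not cyclic. It follows that the vertex stabilizers are exactly the maximal members of the family of subgroups of $\Gamma_n$ isomorphic to $H$.

The edge group is malnormal in both vertex groups, so no non-trivial element fixes two adjacent edges. Thus the edge stabilizers are exactly the non-trivial intersections of pairs of distinct vertex stabilizers.

These descriptions are intrinsic. An isomorphism $\Gamma_n \to \Gamma_m$ therefore carries the pair $(H, \langle g_n \rangle)$ to the stabilizers of a vertex of $T_m$ and of an incident edge. Such a pair is conjugate to $(H, \langle g_m \rangle)$ or to $(H_3, \langle t_3 \rangle)$. Consequently some automorphism of $H$ sends $g_n$ to one of $g_m^{\pm 1}, t^{\pm 1}$.

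By Lemma \ref{block}(3), the orbits of these four elements under $\hbox{Aut}(H)$ comprise finitely many conjugacy classes. Lemma \ref{conjugacy} completes the proof.
\qed

\medskip
\noindent{\bf Proofs of Theorem \ref{intro:infinite} and Corollary \ref{intro:knot}.} The theorem follows from Lemma \ref{onto} and Proposition \ref{distinct} after passing to a subsequence. Every finitely generated group which is normally generated by one element is a quotient of the group of a knot in $S^3$ \cite{GA}, \cite{Jo}. Applying this to $\Gamma$ gives the corollary.
\qed

\end{document}
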